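\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}

\begin{document}

\title[Singularity exchange in arbitrary deformations]
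{Singularity exchange at infinity in arbitrary deformations of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a complex polynomial is deformed, its singularities at infinity may be exchanged for affine critical points. Siersma and Tib\u ar proved that the local number of vanishing cycles is lower semi-continuous in this exchange, provided that the degree is constant and the compactified fibres have isolated singularities. We prove local semi-continuity for all deformations of all polynomials. The inequality is strict whenever the singularities at infinity are entirely replaced by affine ones, and there is no further numerical restriction. In this generality one must localise at sets rather than at points, since a singularity at infinity can jump, even in constant degree.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Broughton \cite{Br1,Br2} that the fibres of a polynomial $f:\bC^n\to\bC$ may lose cycles at infinity as well as at critical points. If all singularities of $f$ are isolated, including those at infinity, the top Betti number of the general fibre is $\mu+\lambda$. Here $\mu$ is the sum of the Milnor numbers of the critical points and $\lambda$ is the sum of the Milnor-L\^e numbers of the singularities at infinity \cite{Pa,ST1}.

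In a family $P=\{f_s\}$, critical points of $f_s$ may turn into singularities at infinity of $f_0$. The basic rule of this exchange was found by Siersma and Tib\u ar \cite[Theorem 4.2]{ST3}, after a special case in \cite{ST2}. They consider holomorphic one-parameter families of constant degree in the B-class, where the projective closures of the fibres have isolated singularities. At every $\lambda$-singularity $p$ of $f_0$ they obtain
\begin{equation}\label{eq:ST}
\lambda_p(0)\le\sum_i\lambda_{p_i}(s)+\sum_j\mu_{p_j}(s),
\end{equation}
the sums being taken over the singularities of $f_s$ which tend to $p$.

Both sides of \eqref{eq:ST} make sense when the degree varies, and also in the larger W-class (see Remark \ref{r:W}). One may therefore ask how far this rule extends, and whether it is the only one. We define $\mu$- and $\lambda$-singularities for an arbitrary polynomial, in agreement with the usual ones on the W-class. To a deformation $P$ and a value $c$ we attach the compact set $S_c(P)\subset\bP^n$ where Malgrange's condition fails to hold uniformly in $s$. In the setting of \eqref{eq:ST} this set is finite. Assuming only that $f_s\to f_0$ locally uniformly, we prove:

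\begin{itemize}
\item[$-$] the number of vanishing cycles is {\em lower semi-continuous} at every open and closed subset of $S_c(P)$ (Theorem \ref{t:main}(a)). In constant degree this applies to every connected component of the singular locus of the compactified fibre (Corollary \ref{c:comp}).

\item[$-$] the inequality is {\em strict} whenever $\lambda$-singularities are deformed into $\mu$-singularities only (Theorem \ref{t:main}(b)). This sharpens \eqref{eq:ST} in the B-class too.

\item[$-$] if $\mu+\lambda$ is constant, then $\lambda$-singularities {\em persist}, and the set of their values is continuous (Corollary \ref{c:const}).
\end{itemize}

These results are optimal in two respects:

\begin{itemize}
\item[$-$] all values of the three terms of \eqref{eq:ST} which are allowed by semi-continuity and strictness do occur, already in two variables and in constant degree (Proposition \ref{p:all}).

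\item[$-$] the pointwise form \eqref{eq:ST} is {\em false} for constant degree deformations in the W-class, for every $n\ge3$. It is also false for $n=2$ if the degree varies (Example \ref{e:jump}).
\end{itemize}

The global semi-continuity of the top Betti number, for arbitrary singularities, is \cite[Proposition 2.1]{ST3}, and our proof starts from it. Maxim and Messina recently reproved it by perverse sheaves \cite{MM1} and refined it by the Hodge filtration \cite{MM2}. For weakly tame polynomials, N\'emethi and Sabbah \cite{NS} proved the semi-continuity of the spectrum at infinity. These three semi-continuity results concern the whole general fibre, whereas ours locates the cycles.

Strictness settles a question of Siersma recorded by Bodin \cite{Bo}: can a family with constant $\mu+\lambda$ have $\lambda(0)>0$ and $\lambda(s)=0$ for $s\ne0$? The answer is always no. This was known for Newton non-degenerate polynomials in two variables \cite{Bo}. In constant degree it was known in the F-class \cite[Corollary 6.4]{ST3}, and in the B-class under an equisingularity assumption \cite[Theorem 5.2]{ST3}. Bodin also asked whether his theorem on the continuity of the critical values at infinity \cite[Theorem 1]{Bo} holds for degenerate polynomials and in more variables. Corollary \ref{c:const}(c) shows that it does. Our main tool for strictness is a Cauchy formula for period integrals, which confines the critical points to a fixed ball.

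The proof of the main theorem occupies \S\ref{s:proof}. The examples are collected in the last section.

\section{Transport of cycles in deformations}

Throughout, $n\ge2$, polynomials are non-constant, homology has complex coefficients, and discs and balls are closed. We write $\bP^n=\bC^n\cup H^\infty$. For a polynomial $f$ we put $\nabla f=(\partial f/\partial x_1,\dots,\partial f/\partial x_n)$ and
\[
\nu_f(x)=(1+\|x\|^2)^{1/2}\,\|\nabla f(x)\|,\qquad
\xi_f=\overline{\nabla f}/\|\nabla f\|^2 ,
\]
so that $df(\xi_f)=1$. Let $K_\infty(f)$ be the set of values where Malgrange's condition fails, i.e.\ of the finite limits of $f(x_k)$ along sequences with $\|x_k\|\to\infty$ and $\nu_f(x_k)\to0$. Let $K(f)=K_\infty(f)\cup f(\Sing f)$. For $E'\subset E\subset\bC$ we write
\[
V_f(E,E')=H_n\bigl(f^{-1}(E),f^{-1}(E')\bigr).
\]
We use three known facts, which hold for every polynomial.

\begin{itemize}
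\item[(F1)] The set $K(f)$ is finite and $f$ is a locally trivial fibration over its complement. If $A$ is compact and disjoint from $K_\infty(f)$, then all large enough spheres centred at $0$ are transversal to all fibres over $A$. See \cite{Pa,ST1}, \cite[Ch.~1]{Ti}, \cite[\S2]{JT}.

\item[(F2)] If $F$ is a non-singular fibre and the boundary of a ball $B$ is transversal to $F$, then $H_{n-1}(F\cap B)\to H_{n-1}(F)$ is injective. Indeed, $F$ is obtained from $F\cap B$ by attaching cells of dimension $\le n-1$ \cite{AF}.

\item[(F3)] Let $D$ be a disc with $\partial D\cap K(f)=\emptyset$ and let $t\in\partial D$. Join $t$ to small discs around the points of $K(f)\cap D$ by a distinguished system of paths in $D$, i.e.\ by simple paths meeting only at $t$. Let $E_i$ be the union of the $i$th disc and its path. Then $V_f(D,t)=\bigoplus_iV_f(E_i,t)$. The boundary map $\partial:V_f(D,t)\to H_{n-1}(f^{-1}(t))$ is injective, and it is bijective if $K(f)\subset D$. See \cite{Br2,NN,DN}.
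\end{itemize}

By a {\em deformation} of $f_0$ we mean a family of polynomials $P=\{f_s\}$, indexed by a subset of some $\bC^k$ containing $0$, such that $f_s\to f_0$ uniformly on compact sets as $s\to0$. The degrees need not be bounded. The general fibre of $f_s$ is denoted by $G_s$.

We need the embedding of \cite[Proposition 2.1]{ST3} with parameters.

\begin{proposition}\label{p:transport}
Let $A\subset\bC\setminus K(f_0)$ be compact and let $B$ be a large enough ball centred at $0$. Let $\cN$ be the set of polynomials $g$ with $\|g-f_0\|_{C^1(B)}<\e$, for small enough $\e>0$.
\begin{enumerate}
\item The spaces $H_{n-1}(g^{-1}(t)\cap B)$ form a local system over $\cN\times A$. For $t\notin K(g)$, transport from $f_0$ to $g$ followed by inclusion defines an injection
\[
\iota_{g,t}:H_{n-1}(f_0^{-1}(t))\simeq H_{n-1}(g^{-1}(t)\cap B)\hookrightarrow H_{n-1}(g^{-1}(t)).
\]
These maps commute with parallel transport in $(g,t)$.
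\item For any deformation of $f_0$ and $s$ close to $0$, there are diffeomorphisms $\Phi_s$ of $\bC^n$, tending uniformly to the identity, such that $f_s\circ\Phi_s=f_0$ on $B\cap f_0^{-1}(A)$. If $\gamma$ is a cycle in $f_0^{-1}(t)\cap\Int B$, then $\iota_{f_s,t}[\gamma]=[\Phi_s\gamma]$ for all small $s$ with $t\in A\setminus K(f_s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). By (F1), $f_0^{-1}(t)\cap B$ is a deformation retract of $f_0^{-1}(t)$ for $t\in A$. For small $\e$, all the sets $g^{-1}(t)\cap B$ are non-singular and transversal to $\partial B$. By Ehresmann's theorem they form a locally trivial fibration over every finite-dimensional slice of $\cN\times A$. Since $\cN$ is convex, the transport from $f_0$ to $g$ does not depend on the path and commutes with transport in $t$. Injectivity is (F2).

(b). Let $\chi$ be a smooth function with compact support in $\bC^n\setminus\Sing f_0$, equal to $1$ near $B\cap f_0^{-1}(A)$. Put $g_\theta=f_0+\theta(f_s-f_0)$ for $0\le\theta\le1$. Let $\Phi_s$ be the time one map of the time-dependent vector field $-\chi\,(f_s-f_0)\,\xi_{g_\theta}$. This field tends uniformly to $0$ with $s$, and $g_\theta(x(\theta))$ is constant along a trajectory as long as $\chi=1$. Both assertions follow.
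\end{proof}

\section{Localisation of vanishing cycles}

Vanishing cycles at infinity are usually localised on the closure of the graph of $f$, see \cite{ST1,MM1}. Since the degree may now vary, we work in $\bC^n$ instead. We use the gradient flow by which Malgrange's condition yields local triviality \cite{Pa}.

For an open set $U\subset\bP^n$, let $V_f^U(E,E')$ be the image of the group $H_n(U\cap f^{-1}(E),U\cap f^{-1}(E'))$ in $V_f(E,E')$. We endow $\bP^n$ with the Fubini-Study metric, in which a vector $w$ at $x\in\bC^n$ has length at most $\|w\|(1+\|x\|^2)^{-1/2}$.

\begin{definition}
Let $C\subset\bP^n$ be compact and let $N_r$ denote its open $r$-neighbourhood. We call $C$ a {\em wall} for $f$ over a disc $D$ of radius $\eta$ if, for some $r>0$, one has $\nu_f\ge2\eta/r$ on $N_{5r}\cap f^{-1}(D)$.
\end{definition}

\begin{lemma}\label{l:split}
Let $C$ be a wall for $f$ over $D$, and let $\bP^n\setminus C$ be the disjoint union of open sets $U_1,\dots,U_k$. If $\emptyset\ne E'\subset E\subset D$ are compact and convex, then
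\[
V_f(E,E')=\bigoplus_iV_f^{U_i}(E,E').
\]
\end{lemma}

\begin{proof}
Put $Y=f^{-1}(E)$, $Y'=f^{-1}(E')$ and $Y''=Y'\cup(Y\cap N_{3r})$. Let $\pi:E\to E'$ be the nearest point projection. For $x\in Y\cap N_{4r}$, let $y_x$ be the solution of
\[
\dot y=\bigl(\pi(f(x))-f(x)\bigr)\,\xi_f(y),\qquad y(0)=x.
\]
Its image by $f$ runs along the segment from $f(x)$ to $\pi(f(x))$. While the solution is in $N_{5r}$, its Euclidean speed is at most $r(1+\|y\|^2)^{1/2}$ and its Fubini-Study speed is at most $r$. Hence it exists on $[0,1]$ and stays in $Y\cap N_{5r}$.

Let $\chi:\bP^n\to[0,1]$ be continuous, supported in $N_{4r}$ and equal to $1$ on $N_{3r}$. Put $h(x)=y_x(\chi(x))$ on $Y\cap N_{4r}$ and $h(x)=x$ elsewhere. Then $h:Y\to Y$ is homotopic to the identity relative to $Y'$, and $h(Y'')\subset Y'$. So, with $j$ the inclusion, the composition
\[
H_n(Y,Y')\xrightarrow{\ j_*\ }H_n(Y,Y'')\xrightarrow{\ h_*\ }H_n(Y,Y')
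\]
is the identity. Put $U_i^-=U_i\setminus\overline{N_{2r}}$. By excision, the middle group is the direct sum of the groups
\[
M_i=H_n(Y\cap U_i^-,Y''\cap U_i^-)\simeq H_n(Y\cap U_i,Y''\cap U_i).
\]
A trajectory starting in $U_i^-$ is too short to reach $C$. Hence $h_*M_i\subset V_f^{U_i}(E,E')$, and these subspaces span. Their sum is direct because $j_*$ is injective and maps the $i$th one into $M_i$.
\end{proof}

Inclusions of pairs $(E,E')$ respect the decomposition of the lemma. This gives the following principle.

\begin{itemize}
\item[$(*)$] If such an inclusion, or a sum of such inclusions, induces an isomorphism of the groups $V_f$, then it induces an isomorphism of the groups $V_f^{U_i}$ for each $i$.
\end{itemize}

For $c\in\bC$, let $S_c(f)\subset\bP^n$ be the set of limits of sequences $x_k\in\bC^n$ with $f(x_k)\to c$ and $\nu_f(x_k)\to0$. This set is compact and semi-algebraic, and it is empty unless $c\in K(f)$. Its affine part is $\Sing f\cap f^{-1}(c)$.

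Choose disjoint open neighbourhoods $U_Z$ of the connected components $Z$ of $S_c(f)$. The complement of their union is a wall over any small enough disc $D$ centred at $c$. For $t\in D\setminus\{c\}$ we put
\[
V_Z=V_f^{U_Z}(D,t).
\]
By $(*)$, this space does not change when $D$ shrinks. Comparing $(D,t)$ and $(D,t')$ with $(D,[t,t'])$, we see that it varies with $t$ by parallel transport. It does not change when the $U_Z$ shrink either, since the summands can only decrease while their direct sum stays the same. If $U$ is open and $\partial U\cap S_c(f)=\emptyset$, we may choose each $U_Z$ inside $U$ or inside $\bP^n\setminus\overline U$. For small $D$ we then get
\begin{equation}\label{eq:add}
V_f^U(D,t)=\bigoplus_{Z\subset U}V_Z .
\end{equation}

A component $Z$ which misses $H^\infty$ is compact and affine algebraic, so it is an isolated critical point $q$. Taking for $U_Z$ the interior of a Milnor ball, we see from (F2) that $\partial V_Z$ is the homology of the Milnor fibre. Thus $\dim V_Z$ is the Milnor number $\mu_q$.

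\begin{definition}\label{d:sing}
A {\em $\mu$-singularity} of $f$ is an isolated critical point. A {\em $\lambda$-singularity} with value $c$ is a connected component $Z$ of $S_c(f)$ which meets $H^\infty$ and for which $\lambda_Z:=\dim V_Z$ is positive. We denote by $\mu_{U,D}(f)$ and $\lambda_{U,D}(f)$ the sums of the numbers $\mu_q$, respectively $\lambda_Z$, over the singularities contained in $U$ and with value in $D$. The sums over all singularities are denoted by $\mu(f)$ and $\lambda(f)$.
\end{definition}

Non-isolated critical loci reach infinity, so their top-dimensional vanishing cycles are counted in $\lambda$.

\begin{proposition}\label{p:sum}
Let $\partial U$ be a wall for $f$ over $D$, with $\partial D\cap K(f)=\emptyset$. Let $t\in\partial D$ lie on no line joining two points of $K(f)\cap D$. Then $\partial V_f^U(D,t)$ is the direct sum of the spaces $\partial V_Z$, over the singularities $Z\subset U$ with value in $D$, each transported to $t$ along a straight segment. Its dimension is $\mu_{U,D}(f)+\lambda_{U,D}(f)$.
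\end{proposition}

\begin{proof}
Let $D_i$ be small discs around the points $c_i\in K(f)\cap D$. Let $t_i$ be the point where $[t,c_i]$ meets $\partial D_i$, and let $E_i$ be the convex hull of $D_i\cup\{t\}$. By (F1) and (F3), inclusions induce isomorphisms
\[
\bigoplus_iV_f(E_i,t)\simeq V_f(D,t),\qquad
V_f(E_i,t)\simeq V_f(E_i,[t,t_i])\simeq V_f(D_i,t_i).
\]
The wall $\partial U$ misses every $S_{c_i}(f)$. Apply $(*)$, then \eqref{eq:add}, then the injectivity of $\partial$.
\end{proof}

For $U=\bP^n$ and large $D$, this shows that the general fibre $G$ of any polynomial satisfies
\begin{equation}\label{eq:betti}
b_{n-1}(G)=\mu(f)+\lambda(f).
\end{equation}

\begin{remark}\label{r:W}
Let $\bX\subset\bP^n\times\bC$ be the closure of the graph of $f$, let $\bX^\infty$ be its part at infinity, and let $\tau:\bX\to\bC$ be the projection. One says that $f$ is of W-type if $\tau$ has isolated singularities for some Whitney stratification in which $\bX^\infty$ is a union of strata. The W-class contains the B-class. The latter contains the F-class, where the intersections of the compactified fibres with $H^\infty$ also have isolated singularities \cite[\S3]{ST3}.

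Let $f$ be of W-type. Then $S_c(f)$ lies in the finite set of singular points of $\tau$ over $c$. For small $D$, the group $V_f(D,t)$ is the direct sum of the groups $H_n(B_p\cap f^{-1}(D),B_p\cap f^{-1}(t))$, where the $B_p$ are small balls at these points. At a point at infinity, the dimension of this group is the Milnor-L\^e number. See \cite{ST1,Ti} and \cite[\S2]{MM1}. Hence Definition \ref{d:sing} gives the usual singularities and the usual numbers on the W-class. For their sums $\mu_c$ and $\lambda_c$ over the fibre at $c$ one has \cite{ST1}:
\begin{equation}\label{eq:chi}
\mu_c+\lambda_c=(-1)^n\bigl(\chi(f^{-1}(c))-\chi(G)\bigr).
\end{equation}
\end{remark}

\section{Local semi-continuity}

Let $P$ be a deformation of $f_0$. We write $\mu_{U,D}(s)$ for $\mu_{U,D}(f_s)$, and similarly for the other numbers.

\begin{definition}
The {\em exchange locus} $S_c(P)\subset\bP^n$ is the set of limits of sequences $x_k\in\bC^n$ such that $f_{s_k}(x_k)\to c$ and $\nu_{f_{s_k}}(x_k)\to0$ for some sequence $s_k\to0$, where $s_k=0$ is allowed. An open set $U\subset\bP^n$ is {\em isolating} at $c$ if $\partial U\cap S_c(P)=\emptyset$.
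\end{definition}

The exchange locus is compact. It contains $S_c(f_0)$ and all limit points of singularities of $f_s$ whose values tend to $c$. Each of its open and closed subsets has arbitrarily small isolating neighbourhoods, and $U=\bP^n$ is always isolating. The proof of our main result is postponed to \S\ref{s:proof}.

\begin{theorem}\label{t:main}{\bf (Semi-continuity and strictness)}\\
Let $P$ be any deformation of any polynomial $f_0$, and let $U$ be isolating at $c$. For every small enough disc $D$ centred at $c$, and all $s$ close enough to $0$:
\begin{enumerate}
\item $\mu_{U,D}(0)+\lambda_{U,D}(0)\le\mu_{U,D}(s)+\lambda_{U,D}(s)$;
\item the inequality is strict if $\lambda_{U,D}(0)>0$ and $\lambda_{U,D}(s)=0$.
\end{enumerate}
\end{theorem}

When the degrees are bounded, isolating sets can be found from $f_0$ and the bound alone. Suppose that $\deg f_s\le d$ for all $s$, and put $F_{s,t}(x_0,x)=x_0^d\,(f_s(x/x_0)-t)$. Let $\bY_{s,t}\subset\bP^n$ be the possibly non-reduced hypersurface $\{F_{s,t}=0\}$, with singular locus $\Sing\bY_{s,t}=\{\nabla F_{s,t}=0\}$. If $\deg f_0=d$, then $\bY_{0,c}$ is the compactified fibre of $f_0$.

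By the singularities of $f_s$ {\em tending to} $Z\times\{c\}$ we mean those lying in a fixed small enough neighbourhood $U\times D$ of this set, for $s$ close enough to $0$.

\begin{corollary}\label{c:comp}
Let $\deg f_s\le d$ for all $s$, and let $Z$ be a connected component of $\Sing\bY_{0,c}$ which meets $H^\infty$. Let $\lambda_Z(0)$ be the sum of the numbers $\lambda$ of the singularities of $f_0$ in $Z$ with value $c$. Then
\[
\lambda_Z(0)\le\sum_i\lambda_{Z_i}(s)+\sum_j\mu_{p_j}(s),
\]
where the sums are over the singularities of $f_s$ tending to $Z\times\{c\}$. If $\lambda_Z(0)>0$ and the first sum is empty, the inequality is strict.
\end{corollary}

\begin{proof}
For $t=f_s(x)$ one has
\[
\nabla F_{s,t}(1,x)=\Bigl(-\sum_ix_i\frac{\partial f_s}{\partial x_i}(x),\ \nabla f_s(x)\Bigr),
\]
which has norm at most $\nu_{f_s}(x)$. By homogeneity, the same bound holds at the unit vector proportional to $(1,x)$. Passing to the limit, we get $S_c(P)\subset\Sing\bY_{0,c}$. So every small open neighbourhood $U$ of $Z$ is isolating. It satisfies $\mu_{U,D}(0)=0$ and $\lambda_{U,D}(0)=\lambda_Z(0)$, and Theorem \ref{t:main} applies.
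\end{proof}

In constant degree, \eqref{eq:ST} and its strict form therefore hold at every isolated singular point at infinity of the compactified fibre of $f_0$. Nothing is required of the other singularities of $f_0$, nor of those of $f_s$.

\section{Conservation and persistence when $\mu+\lambda$ is constant}

Let $\Lambda^\infty(f)$ denote the set of values of the $\lambda$-singularities of $f$.

\begin{corollary}\label{c:const}
Let $P$ be any deformation in which $b_{n-1}(G_s)=\mu(s)+\lambda(s)$ is constant. Then, for $c$, $U$, $D$ and $s$ as in Theorem \ref{t:main}:
\begin{enumerate}
\item $\mu_{U,D}(s)+\lambda_{U,D}(s)=\mu_{U,D}(0)+\lambda_{U,D}(0)$.
\item $\lambda_{U,D}(s)\le\lambda_{U,D}(0)$, and these two numbers are both zero or both positive.
\item $\Lambda^\infty(f_s)$ converges to $\Lambda^\infty(f_0)$ in the Hausdorff sense. In particular, for $s$ close to $0$, one has $\lambda(s)=0$ if and only if $\lambda(0)=0$.
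\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main}(a) to $U$ and to $\bP^n\setminus\overline U$ at $c$, and to $\bP^n$ at the other points of $K(f_0)$, with disjoint discs. By \eqref{eq:betti}, the left hand sides add up to $b_{n-1}(G_0)$, and the right hand sides to at most $b_{n-1}(G_s)$. So all these inequalities are equalities, which proves (a). Moreover, no singularity of $f_s$ has its value outside the discs.

Conservation of the Milnor number at isolated critical points gives $\mu_{U,D}(s)\ge\mu_{U,D}(0)$. Together with (a), this yields the inequality in (b). The rest of (b) follows from Theorem \ref{t:main}(b). For (c), apply (b) with $U=\bP^n$ to each of the discs, which may be taken arbitrarily small.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The compact set $\partial U$ misses $S_c(P)$. So there is $\e_0>0$ such that $\nu_{f_s}(x)\ge\e_0$ whenever $\|s\|$, $|f_s(x)-c|$ and the distance from $x$ to $\partial U$ are all less than $\e_0$. Let $\eta$ be the radius of $D$ and let $D^+$ be the concentric disc of radius $2\eta$. We take $\eta$ so small that $D^+\cap K(f_0)\subset\{c\}$ and that $\partial U$ is a wall over $D^+$ for all $f_s$ with $\|s\|<\e_0$.

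It is enough to prove the assertions for all but finitely many terms of an arbitrary sequence $s\to0$. From now on $s$ runs through such a sequence. The assertions for a smaller concentric disc imply those for $D$. We may therefore assume that $\partial D$ misses the countable set $\bigcup_sK(f_s)$. We fix a point $t_0\in\partial D$ which lies on no line joining two points of this set. Put
\[
A=\{t\in\bC\mid\eta/2\le|t-c|\le2\eta\},\qquad
L_t=\partial V^U_{f_0}(D^+,t)\quad(t\in A).
\]
By $(*)$, the subspaces $L_t\subset H_{n-1}(f_0^{-1}(t))$ form a local system on $A$, and $L_{t_0}=\partial V^U_{f_0}(D,t_0)$. Its rank is $\mu_{U,D}(0)+\lambda_{U,D}(0)$.

\subsection{The inequality}
Choose finitely many relative cycles $z_i$ in $U\cap f_0^{-1}(D)$ which generate $V^U_{f_0}(D,t_0)$. Apply Proposition \ref{p:transport} to $A$, with a ball $B$ whose interior contains these cycles. The ball $B$ and the set $\cN$ stay fixed until the end of the proof.

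For small $s$, the chain $\Phi_sz_i$ lies in $U$ and its boundary lies in $f_s^{-1}(t_0)$. It also lies in $f_s^{-1}(D)$. Indeed, at a point $x$ of $z_i$ with $f_0(x)\in A$ we have $f_s(\Phi_s(x))=f_0(x)$. At the other points $|f_0(x)-c|<\eta/2$, and $f_s\circ\Phi_s$ is uniformly close to $f_0$. Hence
\begin{equation}\label{eq:incl}
\iota_{f_s,t_0}(L_{t_0})\subset\partial V^U_{f_s}(D,t_0).
\end{equation}
Since $\iota_{f_s,t_0}$ is injective, Proposition \ref{p:sum} gives (a).

\subsection{Strictness}
Suppose that (b) fails. After passing to a subsequence, we have $\lambda_{U,D}(s)=0$ and
\begin{equation}\label{eq:absurd}
\mu_{U,D}(s)=\mu_{U,D}(0)+\lambda_{U,D}(0)>\mu_{U,D}(0).
\end{equation}
In particular \eqref{eq:incl} is an equality. Let $Q_s\ne\emptyset$ be the set of isolated critical points of $f_s$ in $U\cap f_s^{-1}(D)$.

Write $\langle v,x\rangle=\sum v_ix_i$. Fix $\rho>0$ such that $f_s-\langle v,\cdot\rangle\in\cN$ for all $\|v\|<\rho$ and all small $s$. It is essential that $\rho$ does not depend on $s$. The set $Q_s$ is contained in the open set
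\[
\Omega_s=\bigl\{x\in\bC^n\ \big|\ \|\nabla f_s(x)\|<\rho,\ \ f_s(x)-\langle\nabla f_s(x),x\rangle\in\Int D\bigr\}.
\]

\begin{lemma}\label{l:confine}
For small $s$, every connected component of $\Omega_s$ which meets $Q_s$ is contained in $B$.
\end{lemma}

Let us first deduce a contradiction from the lemma. The sets $Q_s$ lie in $B$. Let $q$ be a limit point of them as $s\to0$. It is a critical point of $f_0$ with value in $D$, hence with value $c$. It lies in $\overline U\cap S_c(P)$, hence in $U$.

Suppose that $q$ is not isolated in $\Sing f_0$. An affine variety of positive dimension is unbounded, so some path in $\Sing f_0\cap f_0^{-1}(c)$ joins $q$ to a point outside $B$. A small compact connected neighbourhood of this path lies in $\Omega_s$ for all small $s$. It meets $Q_s$ for infinitely many $s$, which contradicts the lemma.

Thus the sets $Q_s$ accumulate only at isolated critical points of $f_0$ in $U\cap f_0^{-1}(c)$. Conservation of the Milnor number gives $\mu_{U,D}(s)\le\mu_{U,D}(0)$ for small $s$. This contradicts \eqref{eq:absurd} and proves (b).

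\subsection{Proof of Lemma \ref{l:confine}}
Fix $s$, and write $g=f_s$, $g_v=g-\langle v,\cdot\rangle$, $Q=Q_s$ and $\Omega=\Omega_s$.

\smallskip\noindent
{\bf (I). Linear perturbations.}
The map $\nabla g:\bC^n\to\bC^n$ has a fibre with an isolated point, so it is dominant. It is therefore a finite unramified covering over a dense Zariski open set $O$. For $v\in O$, the critical points $q_i(v)$ of $g_v$ are non-degenerate. Their values $c_i(v)$ satisfy $\nabla c_i=-q_i$, so these local holomorphic functions are non-constant and pairwise different. After shrinking $O$, the values $c_i(v)$ are distinct for each $v\in O$. Let $\Delta\subset O\times\bC$ be the union of their graphs.

Since $\nabla g$ is proper over $O$, the norm $\|\nabla g_v\|$ is bounded away from zero outside a compact set, locally uniformly in $v\in O$. In particular $K_\infty(g_v)=\emptyset$. By (F1), Picard-Lefschetz theory applies to $g_v$ as it does to a proper map, cf.\ \cite{Br2}. Along a path $(v(\theta),t(\theta))$ in $(O\times\bC)\setminus\Delta$, the equation
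\[
\dot x=\bigl(\dot t+\langle\dot v,x\rangle\bigr)\,\xi_{g_v}(x)
\]
carries fibres to fibres, and its right hand side grows at most linearly. So the spaces $H_{n-1}(g_v^{-1}(t))$ form a local system $\cH$ on $(O\times\bC)\setminus\Delta$.

Put $O_\rho=\{v\in O\mid\|v\|<\rho\}$, which is connected, and $M=(O_\rho\times\Int D^+)\setminus\Delta$. On the part of $M$ where $t\in A$, the subspaces
\[
\cL_{v,t}=\iota_{g_v,t}(L_t)
\]
form a local subsystem $\cL$ of $\cH$. Its elements are represented by cycles in $B$.

\smallskip\noindent
{\bf (II). Monodromy invariance for one value of $v$.}
Choose disjoint Milnor balls $B_q$ at the points $q\in Q$ and a small disc around each value $g(q)$. Let $t_q$ be the point where the segment $[t_0,g(q)]$ enters this disc. Recall that \eqref{eq:incl} is an equality and that $\lambda_{U,D}(s)=0$. By Proposition \ref{p:sum}, the space $\iota_{g,t_0}(L_{t_0})$ is the sum of the spaces $H_{n-1}(B_q\cap g^{-1}(t_q))$, transported along the segments $[t_q,t_0]$.

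Let $J$ be the union of these segments and of $\partial D$. Apply Proposition \ref{p:transport}(a) to $g$ and $J$, with a ball $B'$ containing $B$ and all the $B_q$. Take $v\in O_\rho$ very close to $0$. Since the $c_i$ are open maps, we may assume that no critical value of $g_v$ lies on $J$. The inclusions of $B$ and $B_q$ in $B'$ commute with the transport from $g$ to $g_v$. Hence $\cL_{v,t_0}$ is the sum of the spaces $H_{n-1}(B_q\cap g_v^{-1}(t_q))$, transported along the same segments.

The restriction of $g_v$ to $B_q$ is a morsification. So $H_{n-1}(B_q\cap g_v^{-1}(t_q))$ is spanned by the vanishing cycles of its critical points, along any distinguished system of paths in the small disc. Choose such paths for all $q$, avoiding one another and the other critical values of $g_v$. Prolong them along the segments and push them slightly apart. Then complete them to a distinguished system for all critical values of $g_v$ in $D$. We obtain vanishing cycles $\delta_1,\dots,\delta_k$, which are linearly independent by (F2) and (F3). The space $\cL_{v,t_0}$ is spanned by those which come from the balls $B_q$.

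Let $T_i$ be the corresponding monodromies. They are ordered so that $T=T_k\cdots T_1$ is the monodromy along $\partial D$. Since $\partial D\subset A$, the operator $T$ preserves $\cL_{v,t_0}$. We use the identity by which one recovers local monodromies from their product, cf.\ \cite{NN,DN}:
\[
T\gamma-\gamma=\sum_{i=1}^k(T_i-1)\,T_{i-1}\cdots T_1\gamma .
\]
By the Picard-Lefschetz formula, the $i$th term is a multiple of $\delta_i$. If $\gamma\in\cL_{v,t_0}$, the sum lies in $\cL_{v,t_0}$, and by linear independence so does each term. Therefore every product $T_i\cdots T_1$ preserves $\cL_{v,t_0}$, and so does every $T_i$.

\smallskip\noindent
{\bf (III). Propagation to all of $O_\rho$.}
Call $v\in O_\rho$ {\em good} if, on the slice of $M$ over $v$, the system $\cL$ extends to a local subsystem of $\cH$. Such an extension is unique. Choose a circle $\Gamma\subset\Int A$ centred at $c$ and free of critical values of $g_v$, and a point $t_1\in\Gamma$. Then $v$ is good if and only if $\cL_{v,t_1}$ is invariant under all loops in the punctured disc bounded by $\Gamma$. Indeed, an invariant subspace defines a subsystem on this punctured disc. It agrees with $\cL$ on the overlap with $A$, because the overlap is connected.

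The critical values $c_i(v)$ never collide. Over a small ball around $v$, the punctured discs bounded by $\Gamma$ therefore form a trivial fibration. So goodness is a locally constant property, and the extensions fit together. By (II), one point of $O_\rho$ is good. Hence all are, and $\cL$ extends to a local subsystem of $\cH$ on the whole of $M$.

Let $\Omega^\circ=\Omega\cap(\nabla g)^{-1}(O)$. A point $x\in\Omega^\circ$ is a Morse point of $g_v$ for $v=\nabla g(x)\in O_\rho$, with critical value in $\Int D$. Call $x$ {\em marked} if its vanishing cycle in the nearby fibres belongs to $\cL$. By the Morse lemma with parameters, this property is locally constant on $\Omega^\circ$.

Let $\Omega'$ be a component of $\Omega$ containing a point $q\in Q$. The set $\Omega'\cap\Omega^\circ$ is connected and dense in $\Omega'$, being the complement of a proper analytic subset. If $v$ in (II) is small enough, this set contains the Morse points into which $q$ splits, and these are marked. So all points of $\Omega'\cap\Omega^\circ$ are marked. It remains to prove that marked points lie in $B$.

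\smallskip\noindent
{\bf (IV). A Cauchy formula.}
Let $q$ be a marked point, and put $v=\nabla g(q)$ and $h=g_v$. Choose a disc $D'$ centred at $c$, with $D\subset D'\subset\Int D^+$ and with no critical value of $h$ on its boundary. Let $c_1=h(q),c_2,\dots,c_k$ be the critical values in $D'$. For a polynomial $u$ and a class $\gamma\in H_{n-1}(h^{-1}(t))$, consider the Gelfand-Leray integral
\[
I_u(\gamma)=\int_\gamma\frac{u\,dx_1\wedge\dots\wedge dx_n}{dh}.
\]
It is holomorphic in $t$ when $\gamma=\gamma(t)$ is flat. We recall its classical behaviour at a Morse point, cf.\ \cite[\S10]{AGV}. For the vanishing cycle $\delta(t)$ of $q$,
\begin{equation}\label{eq:van}
I_u(\delta(t))=(t-c_1)^{n/2-1}\bigl(\kappa\,u(q)+O(t-c_1)\bigr),
\end{equation}
where $\kappa\ne0$ is independent of $u$. For any flat $\gamma(t)$ on a sector with vertex $c_j$,
\begin{equation}\label{eq:log}
I_u(\gamma(t))=O\bigl(\log(1/|t-c_j|)\bigr).
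\end{equation}
To see \eqref{eq:log}, use Morse coordinates and write $t-c_j=re^{i\theta}$. The part of $\gamma(t)$ near the critical point may be taken to be a multiple of the disc $e^{i\theta/2}(\sqrt{r+\|y\|^2},iy)$, with $y$ in a small ball of $\bR^{n-1}$. There the integrand is $O((r+\|y\|^2)^{-1/2})\,dy$. The rest of the cycle gives a bounded contribution.

Let $\cL\otimes\mathcal O$ be the holomorphic vector bundle defined by $\cL$ on the slice over $v$. Near $c_j$, multiply a flat frame with monodromy $\exp(2\pi iR_j)$ by $(t-c_j)^{-R_j}$. The resulting frame is single-valued and extends the bundle across $c_j$. The extended bundle is trivial on an open disc slightly larger than $D'$.

Since $q$ is marked, $\delta(t)$ belongs to $\cL$. Its monodromy is $(-1)^n$. So $e_1(t)=(t-c_1)^{-n/2}\delta(t)$ is a single-valued section near $c_1$, and it is meromorphic because it has moderate growth. By polynomial interpolation in the trivialisation, there is a meromorphic section $e$ on a neighbourhood of $D'$, with no pole except $c_1$, which agrees with $e_1$ to high order at $c_1$ and vanishes to high order at $c_2,\dots,c_k$. We take the orders so high that, in flat frames on sectors, the coefficients of $e-e_1$ are $O(t-c_1)$ and those of $e$ are $O(t-c_j)$ for $j\ge2$. The section $e$ does not depend on $u$.

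The function $I_u(e(t))$ is single-valued and holomorphic away from the $c_j$. By \eqref{eq:van} and \eqref{eq:log}, it is bounded near $c_2,\dots,c_k$ and equals $\kappa u(q)/(t-c_1)+O(1)$ near $c_1$. Hence, for every polynomial $u$,
\begin{equation}
u(q)=\frac1{2\pi i\kappa}\oint_{\partial D'}I_u(e(t))\,dt .
\end{equation}
The circle $\partial D'$ lies in $A$. We can cover it by finitely many arcs, on each of which $e$ is a combination, with bounded coefficients, of smooth families of cycles contained in $B$. Consequently
\[
|u(q)|\le C\sup_B|u|,
\]
with $C$ independent of $u$. Let $R$ be the radius of $B$ and take $u=\langle\bar q,\cdot\rangle^N$. We get $\|q\|^{2N}\le C\,(R\|q\|)^N$ for all $N$, whence $\|q\|\le R$. This proves the lemma, and with it Theorem \ref{t:main}. \qed

\section{Examples}

\subsection{All admissible numbers occur}
In the setting of \eqref{eq:ST}, call the triple
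\[
(a,b,m)=\Bigl(\lambda_p(0),\ \sum_i\lambda_{p_i}(s),\ \sum_j\mu_{p_j}(s)\Bigr),\qquad s\ne0,
\]
the {\em type} of the exchange at $p$.

\begin{proposition}\label{p:all}
A triple of integers $a\ge1$, $b\ge0$, $m\ge0$ is the type of an exchange in a constant degree deformation inside the B-class if and only if
\[
b+m\ge a\qquad\text{and}\qquad(b,m)\ne(0,a).
\]
Each such triple occurs inside the F-class with $n=2$.
\end{proposition}

\begin{proof}
Necessity is Corollary \ref{c:comp}. For sufficiency we give three families in two variables. They have constant degree and isolated critical points, so they lie in the F-class. In each of them, $f_0$ has no critical point with value $0$, and $S_0(P)$ is a single point $p$. It is thus enough to count, by \eqref{eq:chi}, the singularities whose values tend to $0$. We put
\[
\pi_s^{b,m}(x)=\prod_{j=1}^b(x-js)^2\prod_{j=1}^m(x+js).
\]

\smallskip\noindent
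{\em Case 1: $b=0$ and $m=a+k$ with $k\ge1$.} Let
\[
f_s=X^2y^a+X+sy^k,\qquad X=x+y^{k+1}.
\]
The substitution serves, as in \cite{Bo}, to make the degree constant. The fibres have only one point at infinity, $p=[1:0]$. Completing the square in $X$, we find
\[
\chi(f_s^{-1}(t))=1-\#\{y\in\bC^*\mid h_s(y)=t\},\qquad h_s(y)=sy^k-\tfrac14y^{-a}.
\]
The critical points of $f_s$ correspond to those of $h_s$. For $s=0$ there are none, and $\lambda_p(0)=a$. For $s\ne0$ the map $h_s:\bC^*\to\bC$ is proper, with $a+k$ simple critical points whose values tend to $0$. They account for all jumps of $\chi$, so $\lambda(s)=0$.

\smallskip\noindent
{\em Case 2: $a=1$ and $b\ge1$.} Let $f_s=x+\pi_s^{b,m}(x)\,y$. The derivative in $y$ shows that $x$ is bounded along the sequences defining $S_0(P)$, so $p=[0:1]$. The Euler characteristic of the fibre jumps by $1$ exactly at the roots of $\pi_s^{b,m}$. A simple root gives a Morse point. A multiple root gives no critical point, hence $\lambda=1$. The type is $(1,b,m)$.

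\smallskip\noindent
{\em Case 3: $a\ge2$ and $b\ge1$.} Consider
\[
f=\varphi(x)+(\psi(x)y-1)^2,
\]
where $\varphi$ and $\psi$ are non-constant and $\varphi'\ne0$ at the multiple roots of $\psi$. Let $R$ be the set of roots of $\psi$. Projection to the $x$-axis gives
\[
\chi(f^{-1}(t))=2(1-\#R)-\#\{x\notin R\mid\varphi(x)=t\}+\#\{x\in R\mid\varphi(x)+1=t\}.
\]
Comparing this with the critical points of $f$, we find the following contributions:
\begin{itemize}
\item[$-$] a critical point $x\notin R$ of $\varphi$ gives $\mu=\operatorname{ord}_x\varphi'$ at the value $\varphi(x)$;
\item[$-$] a root $x\in R$ gives $\lambda=\operatorname{ord}_x(\varphi-\varphi(x))$ at the value $\varphi(x)$;
\item[$-$] at the value $\varphi(x)+1$, a simple root $x$ gives $\mu=1$ and a multiple root gives $\lambda=1$.
\end{itemize}
If $x\to\infty$ while $f$ stays bounded, then $\partial f/\partial y\to\infty$. This holds uniformly in the families below, so again $p=[0:1]$.

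If $b+m=a$, take $\varphi=x^a+sx^b$ and $\psi=x$. The type is $(a,b,a-b)$.

If $b+m>a$, put $b_1=\min(b,a-1)$, $m_1=a-1-b_1$, $b_2=b-b_1$ and $m_2=m-m_1$. Then $b_2,m_2\ge0$ and $b_2+m_2\ge2$. Choose $\zeta$ with $\zeta^{a-1}=-1$ and take
\[
\varphi=x^{a-1}+sx^{b_1},\qquad\psi=x\,\pi_s^{b_2,m_2}(x-\zeta).
\]
Near the value $0$, the points $x$ close to $0$ contribute $(a-1,b_1,m_1)$, and those close to $\zeta$ contribute $(1,b_2,m_2)$. The sum is $(a,b,m)$.
\end{proof}

\subsection{W-class examples; jump of a $\lambda$-singularity}

\begin{example}\label{e:jump}
$f_s=X^2y+X+z_1^5+\dots+z_{n-2}^5$, where $X=x+sy^2$ and $n\ge3$.\\
This family has constant degree $5$ and no critical points. Let $\ell\subset H^\infty$ be the line $\{z=0\}$. Let $p=[0:1:0]$ and $p'=[1:0:0]$ be its points in the coordinates $[x:y:z]$.

For $s\ne0$, the leading form $s^2y^5+\sum z_i^5$ is singular only at $p'$. So $f_s$ is of F-type and $S_c(f_s)\subset\{p'\}$ for all $c$. For $s=0$, the condition $\nabla f_0\to0$ forces $x\to0$ and $z\to0$. So $S_c(f_0)\subset\{p\}$ for all $c$.

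Let us check that $f_0$ is of W-type. Its space $\bX$ has the equation
\[
\sum z_i^5+x_0^2\,(x^2y+xx_0^2-tx_0^3)=0.
\]
Away from $\ell\times\bC$, both $\bX$ and $\bX^\infty$ are smooth and $\tau$ is a submersion on them. Near a point of $(\ell\setminus\{p,p'\})\times\bC$, use the chart $y=1$ and replace $x_0$ by $w=x_0(x^2+xx_0^2-tx_0^3)^{1/2}$. The equation becomes $w^2+\sum z_i^5=0$, and $\bX^\infty$ is cut out by $w=0$. Thus the pair is a product with the $(x,t)$-plane, and the Whitney conditions hold along this stratum. Along the two lines $\{p,p'\}\times\bC$ they hold outside a finite set. Taking the points of this set as strata, we see that $\tau$ has isolated singularities.

The part $X\ne0$ of any fibre of $f_s$ is isomorphic to $\bC^*\times\bC^{n-2}$. Hence $\chi(f_s^{-1}(t))=\chi(\{\sum z_i^5=t\})$. By \eqref{eq:chi}, each $f_s$ has exactly one singularity, with value $0$, and
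\[
\lambda_p(0)=4^{n-2},\qquad\lambda_{p'}(s)=4^{n-2}\quad(s\ne0).
\]
No singularity of $f_s$ tends to $p$, so \eqref{eq:ST} would read $4^{n-2}\le0$. Pointwise semi-continuity thus fails in the W-class, although the degree and $\mu+\lambda$ are both constant. Here $\Sing\bY_{0,0}=\ell$, and Corollary \ref{c:comp} holds at $\ell$ with equality.

For $n=2$, the same formula deforms Broughton's polynomial $x^2y+x$ inside the F-class. The degree changes from $3$ to $5$, and the $\lambda$-singularity again jumps from $p$ to $p'$.
\end{example}

\begin{example}
$f_s=x^2y+x+z^5+sy^k$, where $k\ge1$.\\
The polynomial $f_0$ is that of Example \ref{e:jump} with $n=3$. If $\nabla f_s\to0$, then $z$, $2xy+1$ and $x^2+ksy^{k-1}$ tend to $0$. This forces $x$ to stay bounded, so $S_0(P)=\{p\}$. Theorem \ref{t:main} gives the pointwise inequality \eqref{eq:ST} at $p$, although $p$ is a non-isolated singular point of the compactified fibre and the degree is not constant for $k>5$. For one and the same $f_0$, the pointwise inequality may therefore hold or fail, depending on the deformation.
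\end{example}

\end{document}
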